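\documentclass[aps,prd,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-2}
\begin{document}

\title{Probing axial strange-sector flavor-changing neutral currents with CCFR data and hyperon tagging at DUNE-like facilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the flavor-changing couplings of Dirac and Majorana neutrinos to down and strange quarks, with all Wilson coefficients of the low-energy theory left free. Kaon decays then allow a coupling to the axial quark current as large as the Fermi constant. We show that existing CCFR data tighten the limits on the left-handed neutrino coefficients with a muon index by factors of four to eight, to $0.18$--$0.25$ in the Dirac basis. These limits are already stronger than the recently projected reach of inclusive scattering at DUNE with systematic uncertainties. To go further, we consider $\nu n\to\nu\Lambda$ at the near detector. We construct event weights for which Standard Model hyperon production cancels exactly, whatever the flux, the production mechanism or the nuclear dynamics. With the same $10\%$ signal and $2\%$ background uncertainties as the inclusive analysis, the projected limits improve on it by factors of $9$--$28$ for a nominal detector benchmark and of about $3$--$9$ for a pessimistic one.
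\end{abstract}

\maketitle

\section{Introduction}

In the Standard Model (SM), the amplitude for $s\to d\nu\bar\nu$ is about five orders of magnitude below the strength of an ordinary weak interaction. This flavor-changing neutral current (FCNC) is therefore a natural place to look for new physics (NP). The measured rate of $K^+\to\pi^+\nu\bar\nu$ agrees with the SM, and its consequences for general four-fermion operators have been worked out in Refs.~\cite{Li,Gorbahn,Buras}.

Parity, however, removes the axial quark current from $K\to\pi$ transitions. For massless neutrinos this current does not contribute to $K_{S,L}\to\text{invisible}$ either. As emphasized in Refs.~\cite{Kamenik,Tandean,Geng}, one has to rely on $K\to\pi\pi\nu\bar\nu$, for which only weak limits exist.

Yan, Liu, Chang and Yang~\cite{Yan}, building on the flavor-conserving study of Ref.~\cite{Abbaslu}, recently proposed to search for the same operators in inclusive neutral-current (NC) deep-inelastic scattering (DIS) at DUNE. At the near detector (ND), their limits on the Dirac vector coefficients are $0.02$--$0.05$ without systematic uncertainties and $0.33$--$0.99$ with them. The loss arises because the signal is a small addition to the entire NC rate.

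In this work we improve on these results in two steps. First, we derive limits from the existing CCFR measurement~\cite{CCFR}. They hold with all $s\leftrightarrow d$ coefficients free, and for the coefficients concerned they are the strongest such limits we know of. NC to charged-current (CC) ratios have long been used in this way for operators that change the neutrino flavor~\cite{Davidson}, and we adapt that argument to a change of quark flavor.

Second, we use the strangeness of the final state. The idea of looking for a single $\Lambda$ goes back to Gargamelle, which found no signal in 9930 NC events~\cite{Blietschau}. DUNE will record over $10^8$ such events, and SM production of a $\Lambda$ with an unseen kaon then becomes a large background. We show how to cancel it without a cross-section model, and we obtain the resulting sensitivity in closed form. This projection depends on an assumed efficiency and background level, which we vary widely. No detector simulation has been performed.

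Section~\ref{sec:L} fixes the notation and collects the kaon constraints. Section~\ref{sec:F} contains the cross sections and the background cancellation. The limits are obtained in Sec.~\ref{sec:N}, and Sec.~\ref{sec:S} concludes.

\section{Low-Energy Effective Lagrangian}
\label{sec:L}

We use the operator basis and normalization of Ref.~\cite{Yan}. As there, all interactions other than the $s\leftrightarrow d$ operators take their SM values. Constraints that depend on an ultraviolet completion, such as those from charged leptons, kaon mixing or colliders, are not imposed. The operators with a left-handed neutrino current are
\begin{equation}
\mathcal L\supset-\frac{G_F}{\sqrt2}\sum_{a,b}(\bar\nu_a\gamma_\mu P_L\nu_b)\,
\bar d\gamma^\mu\big(C^{V,LL}_{ab}P_L+C^{V,LR}_{ab}P_R\big)s+\text{h.c.}
\label{eq:L}
\end{equation}
We define the flavor matrices
\begin{equation}
V=C^{V,LR}+C^{V,LL},\qquad A=C^{V,LR}-C^{V,LL},\qquad H=\tfrac12(A+A^\dagger),
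\end{equation}
so that the quark current is $\frac12\bar d\gamma^\mu(V+A\gamma_5)s$. Neutrino masses are neglected. The other operators of the basis either do not couple to the beam or flip the neutrino helicity. They do not interfere with Eq.~\eqref{eq:L} and can only add to a scattering rate.

The Majorana case is also described by Eq.~\eqref{eq:L}. With $J^\mu_{ab}=\bar\nu_a\gamma^\mu P_L\nu_b$, Majorana fields obey $\bar\nu_a\gamma^\mu\nu_b=J^\mu_{ab}-J^\mu_{ba}$ and $\bar\nu_a\gamma^\mu\gamma_5\nu_b=-J^\mu_{ab}-J^\mu_{ba}$. The Majorana coefficients of Ref.~\cite{Yan} are thus, for $\kappa=L,R$ and $a>b$,
\begin{equation}
\tilde C^{A,\kappa}_{aa}=-C^{V,L\kappa}_{aa},\qquad
\tilde C^{V,\kappa}_{ab}=C^{V,L\kappa}_{ab}-C^{V,L\kappa}_{ba},\qquad
\tilde C^{A,\kappa}_{ab}=-C^{V,L\kappa}_{ab}-C^{V,L\kappa}_{ba}.
\label{eq:Maj}
\end{equation}

Kaon decay rates are summed over neutrino species. They depend on norms $\|X\|^2=\sum_{ab}|X_{ab}|^2$, which are unchanged by unitary rotations. The kaon limits therefore apply in the flavor basis as well as in the mass basis, and the choice of basis does not make scattering complementary to them.

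The $K^+\to\pi^+\nu\bar\nu$ spectrum is a sum of non-negative terms~\cite{Gorbahn}. It restricts $\|V\|$, the tensor coefficients and the parity-even scalar combinations to $\mathcal O(10^{-4})$ or less, all at once. The parity-odd scalar combinations are restricted to $\mathcal O(10^{-2})$ by $K_{S,L}\to\text{invisible}$~\cite{Tandean,Geng}.

For $A$ we use Eqs.~(24a) and (24c) of Ref.~\cite{Geng}, which are computed at leading order in chiral perturbation theory. The couplings of that paper are $\tilde c^V=-\tilde c^A=G_FA/(4\sqrt2)$. Summing over flavors and dropping the non-negative terms from other operators gives
\begin{align}
\mathcal B(K^+\to\pi^+\pi^0\nu\bar\nu)&\ge 6.28\times10^5\,\text{GeV}^4\,\frac{G_F^2}{16}\|A\|^2=5.34\times10^{-6}\,\|A\|^2,\label{eq:Kp}\\
\mathcal B(K_L\to\pi^0\pi^0\nu\bar\nu)&\ge 4.24\times10^6\,\text{GeV}^4\,\frac{G_F^2}{8}\|H\|^2=7.21\times10^{-5}\,\|H\|^2.
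\end{align}
The experimental limits at 90\% confidence level (C.L.) are $4.3\times10^{-5}$~\cite{E787} and $8.1\times10^{-7}$~\cite{E391a}, so that
\begin{equation}
\|A\|<2.84,\qquad \|H\|<0.106 .
\label{eq:kaon}
\end{equation}
Scattering thus has most to add on $A$, and above all on its anti-Hermitian part. A muon-flavor beam is sensitive to the row and column norms
\begin{equation}
\rho_\nu^2=\sum_b|A_{\mu b}|^2,\qquad \rho_{\bar\nu}^2=\sum_a|A_{a\mu}|^2 .
\end{equation}

\section{Neutral-Current Scattering Framework}
\label{sec:F}

\subsection{Kinematics}

Consider $\nu(k)+n(p)\to\nu(k')+\Lambda(p')$ with beam energy $E$ and a neutron of mass $M$ at rest. We write $q=k-k'$, $Q^2=-q^2$, $M_\pm=M_\Lambda\pm M$ and $\Delta=M_+M_-=0.362~\text{GeV}^2$. The inelasticity and the physical region are
\begin{equation}
y=\frac{Q^2+\Delta}{2ME},\qquad 0\le Q^2\le\frac{2ME\,(2ME-\Delta)}{M^2+2ME}.
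\end{equation}
The upper end grows with $E$ and equals $1.03~\text{GeV}^2$ at $E=1$~GeV. We count only signal events with $E\ge1$~GeV and $Q^2\le1~\text{GeV}^2$, so that the integration range does not depend on $E$.

\subsection{Cross Sections for Dirac and Majorana Neutrinos}

By Eq.~\eqref{eq:Maj}, one calculation covers both cases.

\subsubsection{Inclusive Scattering}

We set $V=0$, as the kaon data require, and sum over the outgoing flavor. An incoming $\nu_\mu$ converts $d\to s$ and $\bar s\to\bar d$ through $A^*_{\mu b}$, and it converts $s\to d$ and $\bar d\to\bar s$ through $A_{a\mu}$. In terms of the Bjorken variable $x$ and the parton distributions $f^q$, the cross section of Ref.~\cite{Yan} becomes
\begin{equation}
\frac{d^2\sigma_{\rm NP}}{dx\,dy}=\frac{2G_F^2MEx}{\pi}\,\frac{1+(1-y)^2}{64}
\Big[\rho_\nu^2\,(f^d+f^{\bar s})+\rho_{\bar\nu}^2\,(f^s+f^{\bar d})\Big].
\label{eq:DIS}
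\end{equation}
For $\bar\nu_\mu$, the norms $\rho_\nu$ and $\rho_{\bar\nu}$ are interchanged.

Now raise each of the squared SM couplings $(g_L^{d,s})^2$ and $(g_R^{d,s})^2$ by a common amount $\delta g^2$. For either beam, the SM cross section grows by
\begin{equation}
\frac{2G_F^2MEx}{\pi}\,\big[1+(1-y)^2\big]\,\delta g^2\,\big(f^d+f^{\bar s}+f^s+f^{\bar d}\big).
\label{eq:shift}
\end{equation}
At every $x$ and $y$, and for both beams, Eq.~\eqref{eq:DIS} is therefore at least as large as Eq.~\eqref{eq:shift} with
\begin{equation}
\delta g^2=\tfrac1{64}\min(\rho_\nu^2,\rho_{\bar\nu}^2).
\label{eq:dg}
\end{equation}
Because this inequality is pointwise, it holds for any flux, target and acceptance.

\subsubsection{Hyperon Production}

Isospin equates the $n\to\Lambda$ matrix elements with the $p\to\Lambda$ ones known from CC processes~\cite{LS,Singh,Cabibbo}:
\begin{equation}
\langle\Lambda|\bar s\gamma^\mu d|n\rangle=\bar u'\Big[f_1\gamma^\mu+f_2\frac{i\sigma^{\mu\nu}q_\nu}{M_+}\Big]u,\qquad
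\langle\Lambda|\bar s\gamma^\mu\gamma_5d|n\rangle=g_1\,\bar u'\gamma^\mu\gamma_5u .
\end{equation}
Terms proportional to $q^\mu$ vanish against the neutrino current. We neglect the second-class form factor $g_2$, which is zero in the SU(3) limit.

The Gordon identity turns the vector vertex into $F\gamma^\mu-2f_2p^\mu/M_+$, with $F=f_1+f_2$. Up to terms containing $q^\mu$ or $q^\nu$, one quarter of the baryon spin sum is
\begin{align}
VV:&\quad 2\big(f_1^2+Q^2f_2^2/M_+^2\big)\,p^\mu p^\nu-\tfrac12F^2(M_-^2+Q^2)\,g^{\mu\nu},\nonumber\\
AA:&\quad 2g_1^2\,p^\mu p^\nu-\tfrac12g_1^2(M_+^2+Q^2)\,g^{\mu\nu},\\
VA+AV:&\quad \pm2iFg_1\,\epsilon^{\mu\nu\alpha\beta}p_\alpha q_\beta .\nonumber
\end{align}
The neutrino tensor is $8(k_\mu k'_\nu+k'_\mu k_\nu-g_{\mu\nu}\,k\cdot k'\pm i\epsilon_{\mu\nu\alpha\beta}k^\alpha k'^\beta)$. We contract the two using $k\cdot p=ME$, $k'\cdot p=ME(1-y)$ and $k\cdot k'=Q^2/2$. With $d\sigma/dQ^2=\overline{|\mathcal M|^2}/(64\pi M^2E^2)$, the result is
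\begin{align}
\sigma(\nu_\mu n\to\nu\Lambda)&=\sum_b\big[\sigma_V|V_{\mu b}|^2+\sigma_A|A_{\mu b}|^2-\sigma_I\,\Re(V_{\mu b}A^*_{\mu b})\big],\nonumber\\
\sigma(\bar\nu_\mu n\to\bar\nu\Lambda)&=\sum_a\big[\sigma_V|V_{a\mu}|^2+\sigma_A|A_{a\mu}|^2+\sigma_I\,\Re(V_{a\mu}A^*_{a\mu})\big],
\label{eq:sig}
\end{align}
where, with $z=1-y-Q^2/(4E^2)$,
\begin{align}
\frac{d\sigma_V}{dQ^2}&=\frac{G_F^2}{32\pi}\Big[\Big(f_1^2+\frac{Q^2f_2^2}{M_+^2}\Big)z+F^2\,\frac{Q^2(M_-^2+Q^2)}{8M^2E^2}\Big],\nonumber\\
\frac{d\sigma_A}{dQ^2}&=\frac{G_F^2}{32\pi}\,g_1^2\Big[z+\frac{Q^2(M_+^2+Q^2)}{8M^2E^2}\Big],\qquad
\frac{d\sigma_I}{dQ^2}=\frac{G_F^2}{32\pi}\,Fg_1\,\frac{Q^2(2-y)}{2ME}.
\end{align}
The sign of the interference is fixed by the pointlike limit, in which a neutrino scatters from a left-handed quark with a flat $Q^2$ distribution.

We take $f_1^2(0)=3/2$, $f_2/f_1=1.79$ and $g_1/f_1=0.718$, following the SU(3) relations and $\Lambda\to pe\bar\nu$ data~\cite{Cabibbo}. All form factors are given the dipole shape $(1+t)^{-2}$, with $t=Q^2/\text{GeV}^2$. The only integrals needed are $\int_0^1t^n(1+t)^{-4}dt=7/24,\ 1/12,\ 1/24$ for $n=0,1,2$. In units of $10^{-40}~\text{cm}^2$, and with $E$ in GeV,
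\begin{equation}
\sigma_V=2.805-\frac{1.024}{E}+\frac{0.158}{E^2},\qquad
\sigma_A=1.188-\frac{0.410}{E}+\frac{0.142}{E^2},\qquad
\sigma_I=\frac{1.404}{E}-\frac{0.322}{E^2}.
\end{equation}

Let $\sigma_\pm=\sigma_V+\sigma_A\pm\sigma_I$. A unit $LL$ coefficient gives $\sigma_+$ for neutrinos and $\sigma_-$ for antineutrinos, and a unit $LR$ coefficient gives the reverse. Each of $\sigma_+$, $\sigma_-$ and $\sigma_A$ increases for $E\ge1$~GeV. For any spectrum above that energy, their averages are thus bounded below by their values at 1~GeV,
\begin{equation}
(\sigma_+,\ \sigma_-,\ \sigma_A)_{\min}=(3.94,\ 1.78,\ 0.92)\times10^{-40}~\text{cm}^2 .
\label{eq:min}
\end{equation}
We use these minimum values throughout.

As a check, the cross section for $\bar\nu_\mu p\to\mu^+\Lambda$ is $16|V_{us}|^2\sigma_-$ when the muon mass is neglected. This gives $(1.4\text{--}2.5)\times10^{-40}~\text{cm}^2$ for $E=1$--$3$~GeV, consistent with the measured value of about $2\times10^{-40}~\text{cm}^2$~\cite{Erriquez}.

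\subsection{Standard Model Hyperon Production}
\label{sec:null}

We call a particle a \emph{witness} if it is a charged lepton or a hadron of positive strangeness, that is, a $K^+$, a $K^0$ or an antihyperon. A hyperon produced in a SM neutrino interaction always comes with a witness, whereas the signal has none. A veto on witnesses leaves a model-dependent remainder, mainly from $\nu n\to\nu\Lambda K^0$ with an escaping $K_L$. A signed weight removes this remainder.

We assume that the detector responds to different particles independently, and assign to each event the weight
\begin{equation}
w=h\prod_iw_i .
\end{equation}
The product runs over all witnesses and all $\bar K^0$ mesons. Each $w_i$ depends only on what is recorded of particle $i$, and equals one if nothing is recorded. The factor $h\ge0$ contains arbitrary cuts on the other particles and vanishes unless they include a hyperon. We require
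\begin{equation}
\langle w_i\rangle=0\quad\text{for each witness species, momentum and production point.}
\label{eq:cond}
\end{equation}

This condition is easy to meet. Suppose that a witness is missed with probability $m$ and is identified and measured with probability $\eta>0$. We then set
\begin{equation}
w_i=1\ \ \text{(missed)},\qquad w_i=-m/\eta\ \ \text{(identified)},\qquad w_i=0\ \ \text{(any other outcome)}.
\label{eq:w}
\end{equation}
A neutral kaon is identified through $K_S\to\pi^+\pi^-$. The values of $m$ and $\eta$ for an initial $K^0$ are used for every neutral kaon, so $K^0$ and $\bar K^0$ need not be told apart.

Inverse-probability weights are standard~\cite{HT}, and $K_S$ samples are commonly used to control $K_L$ backgrounds, for example in Ref.~\cite{BelleII}. What we show is that Eq.~\eqref{eq:cond} suffices for all final states, including those with several entangled neutral kaons. At first order in $G_F$, and neglecting the loop-induced SM FCNC,
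\begin{equation}
\langle w\rangle_{\rm SM}=0 .
\label{eq:null}
\end{equation}

To prove this, consider the state that leaves the nucleus after all strong and electromagnetic rescattering. The measurement is diagonal in momenta and species, except that $K^0$ and $\bar K^0$ mix. We may therefore fix all momenta, all other species and the number $N$ of neutral kaons.

If the state contains a charged lepton, a $K^+$ or an antihyperon, the corresponding factor averages to zero by Eq.~\eqref{eq:cond}. This covers all CC events.

Otherwise the event is a NC event, with total strangeness zero. If $h\ne0$, the particles other than neutral kaons have a definite strangeness $-S_0\le-1$. The flavor state $\Psi$ of the neutral kaons is then a superposition of strings of $N$ labels, each with exactly $(N+S_0)/2$ labels equal to $K^0$.

The mean weight of kaon $j$ is the expectation value of a Hermitian $2\times2$ matrix $W_j$ on the space spanned by $K^0$ and $\bar K^0$. This matrix includes mixing, CP violation, regeneration and absorption in the detector. Equation~\eqref{eq:cond} states that $\langle K^0|W_j|K^0\rangle=0$.

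Expand $\langle\Psi|W_1\otimes\cdots\otimes W_N|\Psi\rangle$ in strings. In each term, both the bra and the ket have $K^0$ at more than half of the positions. They therefore have $K^0$ at a common position $j$, and the term contains the factor $\langle K^0|W_j|K^0\rangle=0$. This proves Eq.~\eqref{eq:null}.

The argument uses no flux, cross section or nuclear model. It also applies to hyperons made in strong interactions of incoming neutrons. It does not cover $p\pi^-$ pairs unrelated to a $\Lambda$, which must be subtracted using mass sidebands. Nor does it cover hyperons made by a $K_L$ arriving from another interaction, which must be estimated from position and timing. Both are included in the background budget below.

\subsection{Event Rate Formulation}

We select a $\Lambda\to p\pi^-$ candidate with no accompanying tracks or showers other than those of witnesses, and sum the weights in each beam mode $Y=\nu,\bar\nu$. Selected signal events have $w=1$. We omit additional FCNC channels without kaons, whose contribution is non-negative. We also neglect FCNC production of $\Lambda K\bar K$, which requires an extra $s\bar s$ pair and a hadronic mass above $2.1$~GeV.

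The exposure is that of Ref.~\cite{Yan}: $67.2$~t of argon, or $2.21\times10^{31}$ neutrons, and $7.15\times10^{21}$ protons on target (POT) per mode. As in that work, the nucleons are treated as free. The CP-optimized beam peaks near $2.5$~GeV, and its flux is about $10^{-3}~\text{m}^{-2}\,\text{POT}^{-1}$ in either mode~\cite{Trident}. We take $7.5\times10^{-4}~\text{m}^{-2}\,\text{POT}^{-1}$ above 1~GeV, which gives a luminosity of $1.2\times10^{46}~\text{cm}^{-2}$. With Eq.~\eqref{eq:min}, the numbers of signal events produced per unit squared coefficient are
\begin{equation}
(n_+,\ n_-,\ n_A)=(4.73,\ 2.14,\ 1.10)\times10^6 .
\label{eq:n}
\end{equation}

The SM NC rate is $5.17\times10^5$ events per ton-year~\cite{Berryman}, or $N_\nu=2.26\times10^8$ events in total. We set $N_{\bar\nu}=N_\nu/2$, slightly above the ratio given in Ref.~\cite{IDR}.

Two parameters describe the detector. The first is the signal efficiency $\epsilon$, which includes $\mathcal B(\Lambda\to p\pi^-)=0.64$ and nuclear losses. The second is $\beta$, defined by writing the total background before subtraction as $B_Y=\epsilon\beta N_Y$. We adopt
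\begin{equation}
\text{nominal: }(\epsilon,\beta)=(0.3,\,10^{-3}),\qquad
\text{pessimistic: }(\epsilon,\beta)=(0.04,\,10^{-2}).
\label{eq:bench}
\end{equation}

These values are assumptions, motivated by the following estimates. Strange final states occur at about the percent level at DUNE~\cite{Nowak}. Only one of the six NC hyperon--kaon charge channels is $\Lambda K^0$, which suggests a fraction near $2\times10^{-3}$. This fraction is multiplied by $m$, which is about $0.5$ if $K_L$ interactions are never recognized and smaller otherwise. The $p\pi^-$ continuum makes up a few percent of NC events. A $P$-wave Breit--Wigner shape for the $\Delta(1232)$ places about $0.2\%$ of it within 10~MeV of $M_\Lambda$, giving a contribution of order $10^{-4}$. We have no comparable estimate for incoming neutrons and $K_L$ mesons. The pessimistic benchmark allows ten times the nominal background, and its efficiency corresponds to the $6.8\%$ selection efficiency reached by MicroBooNE for CC $\Lambda$ production~\cite{MicroBooNE}.

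\section{Sensitivity Analysis and Numerical Results}
\label{sec:N}

\subsection{Statistical Methodology}

Limits are quoted at 90\% C.L., using $\Delta\chi^2=2.71$.

For events with one witness, Eq.~\eqref{eq:w} gives $\langle w^2\rangle=m+m^2/\eta$. A background $B_Y$ from such events contributes a variance $B_Y(1+m/\eta)$ to the sum of weights, which is at most $3B_Y$ for $\eta\ge m/2$. Subtraction with equally populated sidebands gives $2B_Y$. We use $3B_Y$ for the whole background.

A fractional error in $m/\eta$ leaves the same fraction of the background uncancelled. For SM hyperon production, the background uncertainty $\sigma_\omega$ is thus purely a detector calibration error.

Following Ref.~\cite{Yan}, we introduce one background pull per mode and one common signal pull, the latter of relative width $\sigma_\epsilon$. Let $S_Y$ be the number of signal events produced. Minimizing over the Gaussian pulls gives
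\begin{equation}
\chi^2=\frac{X}{1+\sigma_\epsilon^2X},\qquad
X=\sum_Y\frac{S_Y^2}{\delta_Y^2},\qquad
\delta_Y^2=\frac{3\beta N_Y}{\epsilon}+(\sigma_\omega\beta N_Y)^2 .
\label{eq:chi}
\end{equation}
The limit lies at $\sqrt X=1.646$ for $\sigma_\epsilon=0$ and at $\sqrt X=1.669$ for $\sigma_\epsilon=10\%$.

\subsection{Present Bounds on FCNC Couplings}

CCFR expressed its ratio of NC to CC events as a measurement of~\cite{CCFR}
\begin{equation}
\kappa_{\rm CCFR}=1.7897\,g_L^2+1.1479\,g_R^2-0.0916\,\delta_L^2-0.0782\,\delta_R^2=0.5820\pm0.0041,
\end{equation}
where $g_{L,R}^2=(g^u_{L,R})^2+(g^d_{L,R})^2$ and $\delta_{L,R}^2=(g^u_{L,R})^2-(g^d_{L,R})^2$. The SM value is $0.5830$~\cite{Falkowski}. We assume that the contact description holds at the momentum transfers of this experiment, $\langle Q^2\rangle\simeq35~\text{GeV}^2$.

The shift in Eq.~\eqref{eq:shift} raises $\kappa_{\rm CCFR}$ by $(1.7897+1.1479+0.0916+0.0782)\,\delta g^2=3.107\,\delta g^2$. Any further muonless events raise it more. Equation~\eqref{eq:dg} therefore implies
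\begin{equation}
\delta\kappa_{\rm CCFR}\ge0.0485\,\min(\rho_\nu^2,\rho_{\bar\nu}^2).
\end{equation}
The data give $\delta\kappa_{\rm CCFR}=-0.0010\pm0.0041$. Measuring $\Delta\chi^2$ from the physical minimum at zero, we find $\delta\kappa_{\rm CCFR}<0.0058$, and hence
\begin{equation}
|A_{\mu\mu}|\le\min(\rho_\nu,\rho_{\bar\nu})<0.35 .
\label{eq:res1}
\end{equation}
The small $\nu_e$ component of the beam affects this number at the percent level. The older SM value $0.5817\pm0.0013$~\cite{CCFR} would give $0.39$.

The larger of the two norms is controlled by the $K_L$ limit. The vectors
\begin{equation}
u=(|A_{\mu\mu}|,\,A_{\mu e},\,A_{\mu\tau}),\qquad v=(|A_{\mu\mu}|,\,-A^*_{e\mu},\,-A^*_{\tau\mu})
\end{equation}
have lengths $\rho_\nu$ and $\rho_{\bar\nu}$. They satisfy $|u-v|^2=4(|H_{\mu e}|^2+|H_{\mu\tau}|^2)\le2\|H\|^2$. The triangle inequality and Eq.~\eqref{eq:kaon} give $|\rho_\nu-\rho_{\bar\nu}|<0.15$. Imposing both experimental limits, we obtain
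\begin{equation}
\max(\rho_\nu,\rho_{\bar\nu})<0.50 .
\label{eq:res2}
\end{equation}

Since $V$ is negligible, $|C^{V,L\kappa}_{ab}|=|A_{ab}|/2$. By Eq.~\eqref{eq:Maj}, the off-diagonal Majorana coefficients with a muon index are at most $(\rho_\nu+\rho_{\bar\nu})/2$. Table~\ref{tab:all} compares the resulting limits with the largest values allowed by Eq.~\eqref{eq:kaon}. The improvement is a factor of eight for the diagonal coefficients and four to five for the others. Each limit is also below the corresponding inclusive DUNE projection with systematic uncertainties, even though that projection varies only one coefficient at a time.

The flavor-diagonal term of Eq.~\eqref{eq:Kp} turns Eq.~\eqref{eq:res1} into $\mathcal B(K^+\to\pi^+\pi^0\nu_\mu\bar\nu_\mu)\lesssim7\times10^{-7}$ for left-handed neutrinos, at leading chiral order. This is about sixty times below the direct limit.

\begin{table}[t]
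\caption{Upper limits on vector-type coefficients with a muon index ($\ell=e,\tau$). The second column gives the one-at-a-time ND projections of Ref.~\cite{Yan} for $\kappa=L$ and $R$, with the CP-optimized beam and $(\sigma_\epsilon,\sigma_\omega)=(10\%,2\%)$. The last three columns hold for either $\kappa$ with all coefficients free. The last column is a projection for the nominal benchmark with the same uncertainties.}
\label{tab:all}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Coefficient & Inclusive DUNE & Kaon data & Kaon and CCFR data & $\Lambda$ tag at DUNE\\
\hline
$C^{V,L\kappa}_{\mu\mu}$, $\tilde C^{A,\kappa}_{\mu\mu}$ & 0.99, 0.36 & 1.4 & 0.18 & 0.029\\
$C^{V,L\kappa}_{\mu\ell}$ & 0.50, 0.94 & 1.0 & 0.25 & 0.042\\
$C^{V,L\kappa}_{\ell\mu}$ & 0.54, 0.33 & 1.0 & 0.25 & 0.031\\
$\tilde C^{V/A,\kappa}_{\mu e}$, $\tilde C^{V/A,\kappa}_{\tau\mu}$ & 2.0, 0.71 & 2.0 & 0.43 & 0.062
\end{tabular}
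\end{ruledtabular}
\end{table}

\subsection{Projected Sensitivities to FCNC Couplings}

For the nominal benchmark, Eq.~\eqref{eq:chi} gives $(\delta_\nu,\delta_{\bar\nu})=(1.50,\,1.06)\times10^3$ at $\sigma_\omega=0$ and $(4.76,\,2.50)\times10^3$ at $\sigma_\omega=2\%$. The pessimistic benchmark with $\sigma_\omega=2\%$ gives $(4.70,\,2.44)\times10^4$.

By Eq.~\eqref{eq:sig}, a coefficient with indices $\mu\ell$ contributes in neutrino mode, one with $\ell\mu$ in antineutrino mode, and one with $\mu\mu$ in both. For example, $C^{V,LL}_{\mu\mu}$ has $(S_\nu,S_{\bar\nu})=(n_+,n_-)\,|C^{V,LL}_{\mu\mu}|^2$, and its nominal limit with systematic uncertainties is
\begin{equation}
|C^{V,LL}_{\mu\mu}|^2<1.669\,\big[(n_+/\delta_\nu)^2+(n_-/\delta_{\bar\nu})^2\big]^{-1/2}=(0.036)^2 .
\end{equation}
Table~\ref{tab:one} lists all cases. By Eq.~\eqref{eq:Maj}, the Majorana coefficient $\tilde C^{A,\kappa}_{\mu\mu}$ has the same limit as $C^{V,L\kappa}_{\mu\mu}$. The off-diagonal Majorana vector and axial-vector coefficients with a muon index have twice that limit.

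The $LL$ and $LR$ rows allow a direct comparison with Ref.~\cite{Yan}, although a single such coefficient is far more strongly constrained by $K^+\to\pi^+\nu\bar\nu$. The $A$ rows, with $V=0$, are the ones that add to the kaon data.

Reference~\cite{Yan} does not list the axial direction, but its reach there can be inferred. To first order in the ratio of NP to SM rates, the square root of its $\chi^2$ is a norm on the pair of signal yields. The $LL$ and $LR$ terms do not interfere in DIS. If $c_{LL}$ and $c_{LR}$ are the two tabulated limits, the triangle inequality shows that the inclusive limit on $A$ is no better than $2(c_{LL}^{-2}+c_{LR}^{-2})^{-1/2}$. We use this value in the table.

\begin{table}[t]
\caption{Projected 90\% C.L. limits at the ND for the CP-optimized beam, with one parameter varied at a time ($\ell=e,\tau$). The inclusive limits are taken from Ref.~\cite{Yan} or, in the $A$ rows, inferred from it. The $\Lambda$-tag limits assume the benchmarks of Eq.~\eqref{eq:bench}.}
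\label{tab:one}
\begin{ruledtabular}
\begin{tabular}{lccccc}
 & \multicolumn{2}{c}{$(\sigma_\epsilon,\sigma_\omega)=(0,0)$} & \multicolumn{3}{c}{$(\sigma_\epsilon,\sigma_\omega)=(10\%,2\%)$}\\
Coupling & Inclusive & $\Lambda$, nominal & Inclusive & $\Lambda$, nominal & $\Lambda$, pessimistic\\
\hline
$C^{V,LL}_{\mu\mu}$ & 0.026 & 0.021 & 0.99 & 0.036 & 0.11\\
$C^{V,LR}_{\mu\mu}$ & 0.024 & 0.019 & 0.36 & 0.029 & 0.092\\
$A_{\mu\mu}$ & 0.035 & 0.036 & 0.68 & 0.058 & 0.18\\
\hline
$C^{V,LL}_{\mu\ell}$ & 0.029 & 0.023 & 0.50 & 0.041 & 0.13\\
$C^{V,LR}_{\mu\ell}$ & 0.045 & 0.034 & 0.94 & 0.061 & 0.19\\
$A_{\mu\ell}$ & 0.049 & 0.047 & 0.88 & 0.085 & 0.27\\
\hline
$C^{V,LL}_{\ell\mu}$ & 0.041 & 0.029 & 0.54 & 0.044 & 0.14\\
$C^{V,LR}_{\ell\mu}$ & 0.026 & 0.019 & 0.33 & 0.030 & 0.093\\
$A_{\ell\mu}$ & 0.044 & 0.040 & 0.56 & 0.061 & 0.19
\end{tabular}
\end{ruledtabular}
\end{table}

Without systematic uncertainties the two methods have a similar reach. With them, the tagged limits are stronger by factors of $9$--$28$ for the nominal benchmark and of about $3$--$9$ for the pessimistic one.

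The existence of a gain depends little on Eq.~\eqref{eq:bench}. When systematic errors dominate, the limits scale as $(\sigma_\omega\beta/n)^{1/2}$, where $n$ is the relevant yield in Eq.~\eqref{eq:n}. A $30\%$ loss of signal from form factors or nuclear effects weakens them by $20\%$. The pessimistic column also covers a nominal background that is known only to $20\%$. Even for $\epsilon=0.04$ and $\beta=0.08$, Eq.~\eqref{eq:chi} with systematic uncertainties gives a stronger limit than the inclusive one in every row. This value of $\beta$ would mean that one NC event in twelve imitates an isolated $\Lambda$.

\subsection{Operator Correlations}

We finally let all coefficients vary together. The kaon data force $V$ to be negligible, and the helicity-flipping operators only increase the $n\to\Lambda$ rate. Hence $S_Y\ge n_A\rho_Y^2$. For the nominal benchmark with systematic uncertainties, the allowed region lies within
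\begin{equation}
\Big(\frac{\rho_\nu}{0.085}\Big)^4+\Big(\frac{\rho_{\bar\nu}}{0.061}\Big)^4\le1 ,
\end{equation}
whatever the complex phases. Maximizing each coefficient over this region gives the last column of Table~\ref{tab:all}.

For $\Im A_{\mu\mu}$, the projected limit $0.058$ is six times below Eq.~\eqref{eq:res1} and about fifty times below the kaon limit. For $\Re A_{\mu\mu}$, the gain over $K_L\to\pi^0\pi^0\nu\bar\nu$ is less than a factor of two.

Future decay searches could be competitive. The sensitivity $\mathcal B(\Lambda\to n\nu\bar\nu)\sim3\times10^{-7}$ proposed for BESIII~\cite{HBLi} would correspond to $\|A\|\sim0.02$ with the rates of Ref.~\cite{Tandean}. We know of no published search for this three-body mode.

\section{Summary}
\label{sec:S}

Kaon decays constrain the $s\to d\nu\bar\nu$ coefficients in every neutrino basis, but they leave the coupling to the axial quark current weakly bounded. We have shown that CCFR data give $|A_{\mu\mu}|<0.35$, compared with $2.84$ from kaon decays. Combined with $K_L\to\pi^0\pi^0\nu\bar\nu$, they bound the whole muon row and column of $A$ by $0.50$. These results hold for Dirac and Majorana neutrinos with all other $s\leftrightarrow d$ coefficients free. They surpass the inclusive DUNE projections with systematic uncertainties. Our analysis does not improve the limits on coefficients without a muon index or on right-handed neutrino currents.

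We have also shown that weights of zero mean for charged leptons and positive-strangeness hadrons cancel SM hyperon production exactly, provided that the detector responds to particles independently. A search for $\nu n\to\nu\Lambda$ based on these weights would reach $|A_{\mu\mu}|<0.058$ for our nominal benchmark and $|A_{\mu\mu}|<0.18$ for the pessimistic one. Establishing the efficiency and background of the actual ND, in particular the rate from incoming $K_L$ mesons, requires a detector study.

\begin{thebibliography}{99}
\bibitem{Li} T.~Li, X.-D.~Ma and M.~A.~Schmidt, Phys.\ Rev.\ D \textbf{101}, 055019 (2020), arXiv:1912.10433.
\bibitem{Gorbahn} M.~Gorbahn, U.~Moldanazarova, K.~H.~Sieja, E.~Stamou and M.~Tabet, arXiv:2312.06494.
\bibitem{Buras} A.~J.~Buras, J.~Harz and M.~A.~Mojahed, arXiv:2405.06742.
\bibitem{Kamenik} J.~F.~Kamenik and C.~Smith, JHEP \textbf{03}, 090 (2012).
\bibitem{Tandean} J.~Tandean, JHEP \textbf{04}, 104 (2019), arXiv:1901.10447.
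\bibitem{Geng} C.-Q.~Geng and J.~Tandean, Phys.\ Rev.\ D \textbf{102}, 115021 (2020), arXiv:2009.00608.
\bibitem{Yan} X.-S.~Yan, M.~Liu, Q.~Chang and Y.-D.~Yang, arXiv:2608.29178.
\bibitem{Abbaslu} S.~Abbaslu, M.~Dehpour, Y.~Farzan and S.~Safari, JHEP \textbf{04}, 038 (2024).
\bibitem{CCFR} K.~S.~McFarland \emph{et al.} (CCFR), Eur.\ Phys.\ J.\ C \textbf{1}, 509 (1998), arXiv:hep-ex/9701010.
\bibitem{Davidson} S.~Davidson, C.~Pe\~na-Garay, N.~Rius and A.~Santamaria, JHEP \textbf{03}, 011 (2003).
\bibitem{Blietschau} J.~Blietschau \emph{et al.} (Gargamelle), Phys.\ Lett.\ B \textbf{71}, 231 (1977).
\bibitem{E787} S.~Adler \emph{et al.} (E787), Phys.\ Rev.\ D \textbf{63}, 032004 (2001).
\bibitem{E391a} R.~Ogata \emph{et al.} (E391a), Phys.\ Rev.\ D \textbf{84}, 052009 (2011).
\bibitem{LS} C.~H.~Llewellyn Smith, Phys.\ Rept.\ \textbf{3}, 261 (1972).
\bibitem{Singh} S.~K.~Singh and M.~J.~Vicente Vacas, Phys.\ Rev.\ D \textbf{74}, 053009 (2006).
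\bibitem{Cabibbo} N.~Cabibbo, E.~C.~Swallow and R.~Winston, Ann.\ Rev.\ Nucl.\ Part.\ Sci.\ \textbf{53}, 39 (2003).
\bibitem{Erriquez} O.~Erriquez \emph{et al.}, Nucl.\ Phys.\ B \textbf{140}, 123 (1978).
\bibitem{HT} D.~G.~Horvitz and D.~J.~Thompson, J.\ Am.\ Stat.\ Assoc.\ \textbf{47}, 663 (1952).
\bibitem{BelleII} I.~Adachi \emph{et al.} (Belle II), Phys.\ Rev.\ D \textbf{109}, 112006 (2024).
\bibitem{Trident} W.~Altmannshofer, S.~Gori, J.~Mart\'in-Albo, A.~Sousa and M.~Wallbank, Phys.\ Rev.\ D \textbf{100}, 115029 (2019).
\bibitem{Berryman} J.~M.~Berryman \emph{et al.}, JHEP \textbf{02}, 174 (2020), arXiv:1912.07622.
\bibitem{IDR} B.~Abi \emph{et al.} (DUNE), arXiv:1807.10334.
\bibitem{Nowak} J.~A.~Nowak, arXiv:2607.09273.
\bibitem{MicroBooNE} P.~Abratenko \emph{et al.} (MicroBooNE), Phys.\ Rev.\ Lett.\ \textbf{130}, 231802 (2023), arXiv:2212.07888.
\bibitem{Falkowski} A.~Falkowski, M.~Gonz\'alez-Alonso and K.~Mimouni, JHEP \textbf{08}, 123 (2017), arXiv:1706.03783.
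\bibitem{HBLi} H.-B.~Li, Front.\ Phys.\ \textbf{12}, 121301 (2017).
\end{thebibliography}

\end{document}
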